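\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eps}{\epsilon}
\newcommand{\OO}{{\cal O}}
\newcommand{\A}{{\cal A}}
\newcommand{\Rec}{{\cal R}}
\newcommand{\R}{{\bf R}}
\newcommand{\Cx}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\aq}{\langle q\rangle}
\newcommand{\mm}{{\sf m}}

\title{Exact quantization rules for perturbations of selfadjoint operators with periodic classical flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_\eps$ be an analytic non-selfadjoint perturbation, of strength $\eps$, of a selfadjoint semiclassical operator in dimension 2 with periodic classical flow. We determine its eigenvalues in rectangles $]-\delta,\delta[+i\eps]F_0-\delta,F_0+\delta[$ by one Bohr--Sommerfeld rule, valid for $Ch\le\eps\le1/C$, and down to $\eps=Ch^N$ if the unperturbed spectrum has clusters of width $\OO(h^N)$. These lower bounds are sharp. The remainder is exponentially small and can be absorbed into the holomorphic symbol. The level $F_0$ may be a regular or a non-degenerate extreme value of the averaged perturbation. The second case, with $\eps$ independent of $h$, answers a question of Sj\"ostrand. Saddle levels are not covered, and we show that the normal form can fail to exist there.
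\end{abstract}

\section{Introduction}\label{In}

The starting point of this paper is the work \cite{Sj} of J.~Sj\"ostrand, a sequel to \cite{MeSj}. It deals with analytic operators $P+i\eps Q$ in dimension 2, where $P$ is selfadjoint and has a periodic classical flow. Its main theorem gives, modulo $\OO(h^\infty)$, the eigenvalues attached to a regular level of the averaged perturbation, for $h^{1/2-\delta}<\eps\le\eps_0$. The lower bound comes from the estimate $\OO(\eps^{2-2n})$ for the coefficient of $h^n$ in the normal form. The paper asks whether non-degenerate extreme levels, which govern the edges of the spectral band, can be treated in the same range.

We show that they can, and we strengthen the theorem in three other ways. One expansion covers all $\eps$ from the optimal lower bound up to a constant. The remainder is exponentially small. Finally, the level set may be disconnected and may contain orbits whose minimal period is shorter than the common period.

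The closest other results are those of Hitrik and Sj\"ostrand. In \cite{HiSj1} they treat regular and extreme levels modulo $\OO(h^\infty)$ for $h\ll\eps\le h^\delta$, and for $h^2\ll\eps\le h^\delta$ if the subprincipal symbol vanishes. In \cite{HiSj3} they treat a saddle level for $h^2\ll\eps\ll h^{1/2}$. Both papers exclude short orbits. That narrow clusters allow smaller $\eps$ was observed in \cite{HiSj3,HaHiSj}. For one fixed $\eps$, an extremal orbit becomes a hyperbolic orbit of the perturbed symbol, so the local geometry is related to \cite{Mo,Sj2}. Exponentially accurate rules are known for one degree of freedom \cite{HiZw,Du,DeLF}; see also \cite{Re}. For two degrees of freedom, Graffi and Villegas-Blas \cite{GrVB} obtained an exact formula for a special class of perturbations of an oscillator with complex frequencies.

Our proof uses Kolmogorov's quadratic iteration at the operator level, in a Banach space of words designed to keep the estimates uniform in $h$ and $\eps$. The idea that exponentially small remainders can absorb exponentially large conjugating operators is taken from \cite{HiSj3,DeLF}.

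We now give the assumptions. Let $M$ be $\R^2$ or a compact analytic surface with a positive analytic density. On $\R^2$, $P_\eps$ is the $h$-Weyl quantization of a symbol which is holomorphic and $\OO(\mm)$ in a tube around $\R^4$, where $\mm\ge1$ is an order function. On a compact surface, $P_\eps$ is an $h$-differential operator of order $m_0$ whose coefficients are bounded and holomorphic in complex coordinate neighborhoods, and $\mm=\langle\xi\rangle^{m_0}$. In both cases the data are smooth in $\eps$ and have asymptotic expansions in powers of $h$ in these spaces, which may be differentiated in $\eps$. The principal symbol satisfies
\[
p_\eps=p+i\eps q+\OO(\eps^2\mm),\qquad |p_\eps|\ge\mm/C\ \text{ outside a compact set},
\]
and $P_0$ is formally selfadjoint. Let ${\cal D}$ be the Sobolev space associated with $\mm$. For small $z,\eps,h$, the operator $P_\eps-z:{\cal D}\to L^2$ is Fredholm of index 0, and the spectrum near 0 is discrete and lies in $|\Im z|\le C\eps$.

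We call an expansion \emph{analytic} if the remainder after $n$ terms is bounded by $C^{n+1}n!\,h^n$ for all $n$. We say that $P_\eps$ is \emph{classical analytic} if this holds for its symbol and the first $\eps$-derivative of the symbol, uniformly in $\eps$.

Put $\Gamma_E=p^{-1}(E)\cap T^*M$. We assume that, for small real $E$,
\begin{equation}\label{per}
\exp(T(E)H_p)={\rm id}\ \text{ on }\Gamma_E,\quad\text{with $T(E)>0$ analytic in $E$.}
\end{equation}
Let $\aq$ be the average of $q$ over one period. For $F_0\in\R$, put
\[
b=\Re\aq,\qquad\Lambda=\Gamma_0\cap b^{-1}(F_0).
\]
We assume that
\begin{equation}\label{com}
\{\Re\aq,\Im\aq\}=0\ \text{ near }\Lambda .
\end{equation}
This follows from the hypothesis of \cite{Sj} that $\Im\aq$ is a function of $p$ and $b$. Our geometric assumption is:
\begin{equation}\label{geo}
\parbox{0.84\textwidth}{At each point of $\Lambda$ we have $dp\ne0$, and either $dp$ and $db$ are independent, or the Hessian of $b|_{\Gamma_0}$ is definite transversally to $H_p$.}
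\end{equation}
Then $\Lambda$ is a finite disjoint union of Lagrangian tori and closed orbits. Finally we fix an integer $N\ge1$. For $N=1$ nothing more is assumed. For $N\ge2$ we require:
\begin{equation}\label{clu}
\parbox{0.84\textwidth}{Near 0, the spectrum of $P_0$ lies in a union of intervals of length $\OO(h^N)$ whose mutual distances are at least $h/C$.}
\end{equation}
This holds with $N=2$ if $\Gamma_0$ is regular and connected and the subprincipal symbol of $P_0$ vanishes \cite{HeRo}. It holds for every $N$ for the round sphere and for resonant harmonic oscillators.

Our purpose is to find all eigenvalues in
\[
\Rec_\delta=\{z:\ |\Re z|<\delta,\ |\Im z-\eps F_0|<\eps\delta\},\qquad\text{for }\ Ch^N\le\eps\le1/C.
\]
The main result, Theorem \ref{Main}, says that they are \emph{exactly} the values $\widehat P(h(k-\theta),\eps;h)$, with one holomorphic symbol $\widehat P$ for each component of $\Lambda$. Here $k\in\Z^2$ for a torus, $k\in\Z\times{\bf N}$ for an orbit, and
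\begin{equation}\label{exp}
\widehat P(\eta,\eps;h)\sim f(\ell\cdot\eta;h)+i\eps\sum_{n\ge0}h^nq_n\Big(\eta,\eps,\frac{h^N}\eps\Big),
\end{equation}
where $\ell\in\Z^2$, $f$ is real and each $q_n$ is bounded uniformly in $\eps$. In particular, at fixed $\eps$ the coefficient of $h^n$, $n\ge1$, is $\OO(\eps^{1-n})$.

The paper is organized as follows.
\smallskip

\noindent In Section \ref{Ge} we pass to a model near a component of $\Lambda$.
\smallskip

\noindent In Section \ref{Sp} we construct a convergent normal form and obtain the quasi-eigenvalues.
\smallskip

\noindent In Section \ref{Gr} we show that these account for the whole spectrum in $\Rec_\delta$.
\smallskip

\noindent In Section \ref{Ap} we give applications, and examples showing the limits of the result.

\section{Geometric and microlocal reductions}\label{Ge}

Fix a component $\Lambda_j$ of $\Lambda$. We use one of two models, written on the Bargmann transform side:
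\[
\begin{array}{lll}
&\text{torus case}&\text{orbit case}\\[2pt]
x\in&(\Cx/2\pi\Z)^2&(\Cx/2\pi\Z)\times\Cx\\
\Phi(x)=&\frac12((\Im x_1)^2+(\Im x_2)^2)&\frac12((\Im x_1)^2+|x_2|^2)\\
I=&(\xi_1,\xi_2)&(\xi_1,ix_2\xi_2)\\
\widehat I=&(hD_{x_1},hD_{x_2})&(hD_{x_1},x_2h\partial_{x_2})\\
{\bf K}=&\Z^2&\Z\times{\bf N},\quad{\bf N}=\{0,1,\dots\}.
\end{array}
\]
The real phase space is $\Lambda_\Phi=\{\xi=\frac2i\partial_x\Phi\}$. It is a copy of $T^*{\bf T}^2$ or of $T^*S^1\times T^*\R$, with the usual actions $I$. Let $\Lambda^0=\Lambda_\Phi\cap\{I=0\}$.

The functions $p,b$ are in involution. By the action-angle theorem and its analytic version at transversally elliptic orbits \cite{It,MiZu}, there is a real analytic canonical transformation $\kappa$, from a neighborhood of $\Lambda^0$ in $\Lambda_\Phi$ onto one of $\Lambda_j$, which turns $p$ and $b$ into analytic functions of $I$. We omit $\kappa$ from the notation for symbols.

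Define $f$ by $f(0)=0$ and $(f^{-1})'=T/2\pi$. The flow of $f^{-1}(p)$ is $2\pi$-periodic, so its gradient with respect to $I$ is a constant $\ell\in\Z^2$. Using also (\ref{geo}), we get
\begin{equation}\label{ind}
p=f(\ell\cdot I),\quad f'(0)>0,\qquad\ell\text{ and }\nabla b(0)\text{ are linearly independent.}
\end{equation}
Thus $I$ is a function of $(p,b)$, and (\ref{com}) shows that $\aq=\aq(I)$.

For each periodic variable $x_i$, put $\theta_i=S_i/(2\pi h)+\alpha_i^0/4$, where $S_i$ and $\alpha_i^0$ are the action and Maslov index of the corresponding cycle in $\Lambda_j$. In the orbit case put $\theta_2=0$. Let
\[
\eta_k=h(k-\theta),\qquad k\in{\bf K}.
\]
Let $e_k$ be the positive multiple of $e^{ix\cdot\eta_k/h}$, respectively of $e^{ix_1\eta_{k,1}/h}x_2^{k_2}$, which has norm 1 in $L^2(e^{-2\Phi/h})$. These functions form an orthonormal basis of a space $H_\Phi$ of Floquet periodic holomorphic functions. We have $\widehat Ie_k=\eta_ke_k$, and $e_k$ is exponentially concentrated near $\{I=\eta_k\}$.

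We use the following form of Egorov's theorem; see \cite{Sj82,HiSj4} for the local theory and \cite[Section 2]{HiSj1} for the Floquet conditions.
\smallskip

\noindent{\bf(E)} There are uniformly bounded analytic Fourier integral operators $U:H_\Phi\to{\cal D}$ and $V:L^2\to H_\Phi$, independent of $\eps$, associated with $\kappa$ and $\kappa^{-1}$ and cut off to compact sets. On the FBI side their kernels are exponentially small away from the graphs. Microlocally near $\Lambda^0$ and $\Lambda_j$, and modulo $\OO(e^{-c/h})$,
\[
VU=1,\quad UV=1,\quad P_\eps U=UA_\eps,\quad VP_\eps=A_\eps V.
\]
Here
\begin{equation}\label{con}
A_\eps u(x)=\frac1{(2\pi h)^2}\iint e^{i(x-y)\cdot\xi/h}a_\eps(x,\xi;h)u(y)\,dy\,d\xi,
\end{equation}
with the contour $\xi=\frac2i\partial_x\Phi(x)+2i\overline{(x-y)}$, $|x-y|\le\delta_0$, for some small $\delta_0>0$. The symbol $a_\eps$ is bounded and holomorphic in a fixed complex neighborhood of $\Lambda^0$ and smooth in $\eps$. It has an expansion in powers of $h$ with leading term $p_\eps$, and it is classical analytic if $P_\eps$ is.
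\smallskip

We next express (\ref{clu}) in the model, in the spirit of \cite{HiSj3,HaHiSj}. An analytic function of $\ell\cdot\widehat I$ is defined by its Taylor series, stopped at order $c/h$. It is an operator of the form (\ref{con}) with a classical analytic symbol.

\begin{prop}\label{Clu}
We can choose $U,V$ so that $A_0=f(\ell\cdot\widehat I;h)+h^NA'$. Here $A'$ is of order $0$, and $f(t;h)=f(t)+\sum_{n=1}^{N-1}h^nf_n(t)$ with $f_n$ analytic and real-valued.
\end{prop}

\begin{proof}
For $N=1$ this follows from (\ref{ind}). Suppose that it holds with $n$ in place of $N$, where $1\le n<N$, and let $v$ be the principal symbol of $A'$. Conjugation by the elliptic operator with symbol $\exp(ih^{n-1}\gamma)$ replaces $v$ by $v+H_p\gamma$. Solving $H_p\gamma=\langle v\rangle-v$, we may assume that $H_pv=0$.

Take a point near $\Lambda^0$ with angles $\vartheta$ and actions $I$, where $I_2>0$ in the orbit case. Choose $k$ with $\eta_k=I+\OO(h)$ and put
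\[
u=\sum_{\ell\cdot m=0,\ |m|\le h^{-1/2}}e^{-im\cdot\vartheta}e_{k+m}.
\]
This is an eigenfunction of $\ell\cdot\widehat I$ with eigenvalue $t=\ell\cdot\eta_k$, and it concentrates on the $H_p$-orbit through $(\vartheta,I)$. Hence
\[
\|(P_0-f(t;h)-h^nv(\vartheta,I))Uu\|=o(h^n)\|Uu\|.
\]
When $(\vartheta,I)$ runs along a compact arc in a level set of $\ell\cdot I$, we can keep $t$ fixed, and the estimate is uniform. As $P_0$ is selfadjoint, $f(t;h)+h^nv$ stays within $o(h^n)$ of its spectrum along the arc. By (\ref{clu}), the $o(h^n)$-neighborhoods of the clusters are disjoint and have diameter $o(h^n)$. So $v$ is real and constant on the arc. By analyticity $v=f_n(\ell\cdot I)$, which completes the induction.
\end{proof}

\section{Normal form and formal spectral asymptotics}\label{Sp}

Put
\[
\nu=h^N/\eps,\qquad\mu=\eps+h+\nu .
\]
Our range of parameters is the one where $\mu$ is small. We call a quantity \emph{negligible} if it is $\OO(e^{-c/h})$ for some fixed $c>0$ once $\mu$ is small enough. We write $\equiv$ for equality modulo operators of negligible norm. A negligible quantity remains so after multiplication by $h^{-C}e^{C\mu/h}$.

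From now on $|\cdot|$ denotes the $\ell^1$ norm for indices and actions. We use two small constants $0<r\le\sigma$. First $\sigma$ is fixed, then $r$, and $\mu$ is taken small last.

\paragraph{Words.} For $m\in\Z^2$, let $E_m=e^{im\cdot x}$ in the torus case. In the orbit case let
\[
E_m=\begin{cases}e^{im_1x_1}(x_2/\sqrt r)^{m_2},&m_2\ge0,\\ e^{im_1x_1}(h\partial_{x_2}/\sqrt r)^{-m_2},&m_2<0.\end{cases}
\]
In both cases $\widehat IE_m=E_m(\widehat I+hm)$. A \emph{word} is a finite list
\[
w=(m;(\lambda_1,n_1),\dots,(\lambda_d,n_d)),\qquad d\ge0,\quad m,n_i\in\Z^2,
\]
where each $\lambda_i$ is one of the linear forms $\eta_1$, $\eta_2$, $\ell\cdot\eta/|\ell|$. We call $m$ its \emph{weight}. Its size and its associated differential operator are
\[
L(w)=\max(d+|m|,|n_1|,\dots,|n_d|),\qquad\widehat w=E_m\prod_{i=1}^d\frac{\lambda_i(\widehat I+hn_i)}r .
\]
Let $\A_s$ be the Banach space of formal sums $a=\sum a_ww$ with
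\[
\|a\|_s=\sum|a_w|e^{sL(w)}<\infty .
\]
We impose no relations between words, so $\A_s$ does not depend on $h$.

\begin{lemma}\label{Bra}
There is a bilinear operation $\{\cdot,\cdot\}$ on words, independent of $h$, such that $\widehat{\{w,w'\}}=h^{-1}[\widehat w,\widehat w']$. If $w,w'$ have weights $m,m'$ and sizes $L,L'$, then $\{w,w'\}$ is a combination of words of weight $m+m'$ and size at most $L+L'$. The sum of the moduli of its coefficients is at most
\[
(L|m'|+L'|m|)/r .
\]
If $m=0$, the coefficients are $\lambda_i(m')/r$, $1\le i\le d$. If moreover $d=1$, then $\{w,w'\}=r^{-1}\lambda_1(m')w'$.
\end{lemma}

\begin{proof}
Moving $E_m$ and $E_{m'}$ to the left, we get
\[
\widehat w\widehat w'=E_{m+m'}\prod_i\frac{\lambda_i(\widehat I+h\alpha_i)}r,\qquad
\widehat w'\widehat w=E_{m+m'}\prod_i\frac{\lambda_i(\widehat I+h\beta_i)}r,
\]
with the same forms in both products. There are three groups of factors.

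The $d$ factors of $w$ have $(\alpha_i,\beta_i)=(n_i+m',n_i)$. The $d'$ factors of $w'$ have $(\alpha_i,\beta_i)=(n_i',n_i'+m)$. The third group occurs only in the orbit case, when $m_2m_2'<0$. It consists of $d''=\min(|m_2|,|m_2'|)$ factors with the form $\eta_2$. If $m_2>0$, applying both products to powers of $x_2$ shows that their shifts are
\[
\alpha=(0,j-|m_2'|),\quad\beta=\alpha+(0,\max(|m_2|,|m_2'|)),\qquad1\le j\le d''.
\]
The case $m_2<0$ is symmetric.

All shifts have norm at most $L+L'$. Since $|m+m'|\le|m|+|m'|-2d''$, we also have $d+d'+d''+|m+m'|\le L+L'$. Let $w_i$ be the word of weight $m+m'$ in which the $i$th factor is omitted, the earlier factors carry the shifts $\beta$, and the later ones carry the shifts $\alpha$. Put
\[
\{w,w'\}=r^{-1}\sum_i\lambda_i(\alpha_i-\beta_i)\,w_i .
\]
Telescoping gives the commutator identity. Finally,
\[
\sum_i|\alpha_i-\beta_i|\le d|m'|+d'|m|+|m||m'|\le L|m'|+L'|m| .
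\]
If $m=0$, only the first group contributes.
\end{proof}

The lemma gives $\|\{a,g\}\|_s\le C(r\gamma\gamma')^{-1}\|a\|_{s+\gamma}\|g\|_{s+\gamma'}$ for $\gamma,\gamma'>0$. Write $\ad_ga=\{a,g\}$. We apply this estimate $n$ times within $[s-\gamma,s-\gamma/2]$, each time with the loss $\gamma/2n$ on the first argument and $\gamma/2$ on $g$. This yields
\begin{equation}\label{Lie}
\|\ad_g^na\|_{s-\gamma}\le n!\,\big(Cr^{-1}\gamma^{-2}\|g\|_s\big)^n\|a\|_s .
\end{equation}
Neither antisymmetry nor the Jacobi identity will be needed.

A bounded holomorphic symbol near $\Lambda^0$ has a Fourier--Taylor series. The quantization (\ref{con}) of each monomial is $\widehat w$ times a non-negative power of $r$, for a word whose size lies between half the total degree and the total degree. (Fourier indices count in the degree.) In the orbit case this uses
\[
x_2^n(h\partial_{x_2})^n=\widehat I_2(\widehat I_2-h)\cdots(\widehat I_2-(n-1)h).
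\]
For $\sigma$ small, Cauchy's inequalities therefore give a linear map from our symbols to $\A_{4\sigma}$, bounded uniformly for $r\le\sigma$. We use this map for all terms of $A_\eps$ except $f(\ell\cdot\widehat I;h)$. That term is represented by its Taylor series, with factors $(\ell\cdot\eta/|\ell|,0)$. By Proposition \ref{Clu}, $A_\eps$ is then represented by
\begin{equation}\label{start}
a=\phi_0+v_0,\qquad\phi_0=f+i\eps\aq,\qquad v_0=i\eps(q-\aq)+\eps R.
\end{equation}
Here $R=\nu R'(h)+R''(\eps,h)$, both $R'$ and $R''$ have expansions in powers of $h$, and $\|R\|_{4\sigma}\le C\mu$. The element $\phi_0$ has weight 0, while $q-\aq$ contains only weights with $\ell\cdot m\ne0$.

\paragraph{The iteration.} For $\phi$ of weight 0, put $[\phi]_s=r^{-1}\sum|\phi_w|L(w)e^{sL(w)}$.

\begin{lemma}\label{Hom}
Let $r$, $c_0$ and $\mu$ be small enough, and let $3\sigma\le s\le4\sigma$. Suppose that $\phi$ has weight $0$ and $[\phi-\phi_0]_s\le c_0\eps$. Then for each $v\in\A_s$ of weight $m\ne0$ there is a unique $g\in\A_s$ of weight $m$ with $\{\phi,g\}=v$, and
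\[
\|g\|_s\le\frac{C\|v\|_s}{|\ell\cdot m|+\eps|m|}.
\]
\end{lemma}

\begin{proof}
Let $\omega=f'(0)\ell+i\eps\nabla\aq(0)$. Then $\Im\omega\cdot m=\eps\nabla b(0)\cdot m$ and $\Re\omega\cdot m=f'(0)\ell\cdot m+\OO(\eps|m|)$. By (\ref{ind}) we have $|m|\le C(|\ell\cdot m|+|\nabla b(0)\cdot m|)$. So for small $\eps$,
\[
|\omega\cdot m|\ge(|\ell\cdot m|+\eps|m|)/C,
\]
with $C$ independent of $r$.

By Lemma \ref{Bra}, the linear part of $\phi_0$ acts on $g$ as multiplication by $\omega\cdot m+\OO(h)\ell\cdot m$. The terms of degree $n\ge2$ in $f$ and $\aq$ have size $n$ and coefficients $\OO((Cr)^n)$, so their sum has $[\,\cdot\,]_s=\OO(r)$. Since $f$ involves only the form $\ell\cdot\eta/|\ell|$, the same lemma gives
\[
\|\{\phi,g\}-(\omega\cdot m)g\|_s\le C(r+h+c_0)(|\ell\cdot m|+\eps|m|)\|g\|_s .
\]
A Neumann series in the subspace of weight $m$ concludes the proof.
\end{proof}

Constants may now depend on $r$. Let $s_j=(3+2^{-j})\sigma$ and $a_0=a$. Given $a_j=\phi_j+v_j$, write $v_j=v_j^0+v_j^*$, where $v_j^0$ is the part of weight 0. Define
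\[
\{\phi_j,g_j\}=-v_j^*,\qquad a_{j+1}=e^{\ad_{g_j}}a_j,\qquad\phi_{j+1}=\phi_j+v_j^0 .
\]
Then
\[
v_{j+1}=\sum_{n\ge1}\ad_{g_j}^n\Big(\frac{v_j}{n!}-\frac{v_j^*}{(n+1)!}\Big).
\]
As long as $4^j\|g_j\|_{s_j}$ is small, (\ref{Lie}) gives $\|v_{j+1}\|_{s_{j+1}}\le C4^j\|g_j\|_{s_j}\|v_j\|_{s_j}$.

In the first step $\|v_0\|_{s_0}\le C\eps$ and $\|v_0^0\|_{s_0}\le C\eps\mu$. Since $|\ell\cdot m|\ge1$ for the weights of $q-\aq$, Lemma \ref{Hom} gives $\|g_0\|_{s_0}\le C\mu$. Put $\mu_j=\|v_j\|_{s_j}/\eps$. Then $\mu_1\le C\mu$, and for $j\ge1$,
\[
\|g_j\|_{s_j}\le C\mu_j,\qquad\mu_{j+1}\le C4^j\mu_j^2 .
\]
For small $\mu$, induction gives $\mu_j\le C8^{-j}\mu$ for $j\ge1$. The conditions needed at each step hold, because $4^j\|g_j\|_{s_j}\le C\mu$ and
\[
[\phi_j-\phi_0]_{s_j}\le C\sum_{i<j}2^i\|v_i^0\|_{s_i}\le C\eps\mu .
\]
Hence $a_j$ converges in $\A_{3\sigma}$ to an element $\phi_\infty$ of weight 0, and
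\begin{equation}\label{lim}
\phi_\infty=\phi_0+\eps\psi,\qquad\|\psi\|_{3\sigma}+\sum_j\|g_j\|_{3\sigma}\le C\mu .
\end{equation}
Every step is holomorphic in $R$ and in the variable $h$ of $f(\cdot;h)$. So $\psi$ is a holomorphic function of $(R,h)$ on a fixed ball of $\A_{4\sigma}\times\Cx$, bounded uniformly in $\eps$.

\paragraph{Matrices.} Let $K=r/4h$ and $Z=\{k\in{\bf K}:|\eta_k|\le r/2\}$. We identify $\ell^2(Z)$ with the span of the corresponding $e_k$. Let $1_\rho$ be the orthogonal projection onto the span of the $e_k$ with $|\eta_k|\le\rho$. Put
\[
\Op(a)=\sum_{L(w)\le K}a_w1_{r/2}\widehat w1_{r/2}.
\]

For $L(w)\le K$, each linear factor in $\widehat w$ has modulus at most 1 on $Z$. A periodic variable contributes the factor $\exp(m_i(\eta_{k,i}+\eta_{k+m,i})/2)$ to the matrix element of $E_m$. The oscillator variable contributes factors $\sqrt{hn/r}\le1$. Hence $\|\Op(w)\|\le e^{\sigma L(w)}$. Let $\chi$ be either of the diagonal matrices $\pm\sigma|\eta_k|/h$. Since $\widehat w$ shifts $k$ by $m$, we get the Combes--Thomas type estimate
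\begin{equation}\label{CT}
\|\Op(a)\|,\ \|e^\chi\Op(a)e^{-\chi}\|\le\|a\|_{2\sigma}.
\end{equation}

Consider ${\cal E}(a,g)=\Op(\{a,g\})-h^{-1}[\Op(a),\Op(g)]$. For two words, its norm is at most $Ch^{-1}e^{2\sigma(L+L')}$. If $L+L'\le K$, then its rows and columns with $|\eta_k|\le r/4$ vanish. Indeed, no word is then discarded, and the intermediate indices stay in $Z$. Consequently
\begin{equation}\label{err}
\|{\cal E}\|+e^{\sigma K}\big(\|{\cal E}1_{r/4}\|+\|1_{r/4}{\cal E}\|\big)\le Ch^{-1}\|a\|_{3\sigma}\|g\|_{3\sigma}.
\end{equation}

\begin{theo}\label{Formal}
Let $A=\Op(a)$, with $a$ as in {\rm(\ref{start})}. For $\mu$ small there are an invertible matrix $X$ and a bounded diagonal matrix $D$ such that $\|X^{\pm1}\|\le e^{C\mu/h}$ and
\begin{gather}
1_\rho X^{\pm1}(1-1_{\rho'})\equiv0,\quad(1-1_{\rho'})X^{\pm1}1_\rho\equiv0\quad\text{for fixed }\rho<\rho',\label{loc}\\
(A-XDX^{-1})1_{r/6}\equiv0,\qquad1_{r/6}(A-XDX^{-1})\equiv0.\label{diag}
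\end{gather}
The entries of $D$ are $z_k=\widehat P(\eta_k,\eps;h)$, where $\widehat P$ is holomorphic for $|\eta|<r/2$. It has the expansion {\rm(\ref{exp})}, with remainder $\OO(\eps h^n)$ after $n$ terms. The $q_n(\eta,\eps,\nu)$ are holomorphic in $(\eta,\nu)$ on a fixed domain and bounded uniformly in $\eps$, and
\[
q_0=\aq(\eta)+\OO(\eps+|\nu|).
\]
If $P_\eps$ is classical analytic, then the expansion is analytic.
\end{theo}

\begin{proof}
Put $B_j=h^{-1}\Op(g_j)$, $X_j=e^{B_0}\cdots e^{B_{j-1}}$, $X=\lim X_j$ and $D=\Op(\phi_\infty)$. Let $Y$ be $X$, or $X_je^{tB_j}$ with $0\le t\le1$, or the inverse of one of these. By (\ref{lim}) and (\ref{CT}), both $Y$ and $e^\chi Ye^{-\chi}$ have norm at most $e^{C\mu/h}$. So (\ref{loc}) holds for every such $Y$, with the bound $e^{(C\mu-\sigma(\rho'-\rho))/h}$.

The elements $a_j(t)=e^{t\ad_{g_j}}a_j$ are bounded in $\A_{3\sigma}$, and $a_j'(t)=\{a_j(t),g_j\}$. We differentiate $e^{tB_j}\Op(a_j(t))e^{-tB_j}$, integrate, and sum over $j$. This gives
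\[
XDX^{-1}-A=\sum_j\int_0^1X_je^{tB_j}\,{\cal E}(a_j(t),g_j)\,e^{-tB_j}X_j^{-1}\,dt .
\]
Multiply by $1_{r/6}$ on either side. By (\ref{loc}) for $Y$, we may insert $1_{r/4}$ next to ${\cal E}$. Then (\ref{err}) and (\ref{lim}) give (\ref{diag}).

For a word of weight 0, put $w(\eta;h)=\prod r^{-1}\lambda_i(\eta+hn_i)$. Put $\phi(\eta;h)=\sum_{L(w)\le K}\phi_ww(\eta;h)$ and $\widehat P=\phi_\infty(\eta;h)$. Let $|\eta|\le r/2$. If $L\le K$, the $n$th $h$-derivative of $w(\eta;\cdot)$ on $[0,h]$ is at most $(L^2/r)^n$. If $L>K$, its Taylor term of order $j<n$ is at most
\[
(hL^2/r)^j/j!\le(4h/r)^nL^{n+j}/j! .
\]
Moreover $L^{n+j}e^{-3\sigma L}/j!\le C^nn!$ for $j\le n$. Hence the linear map $\phi\mapsto\phi(\cdot;h)$, on the elements of weight 0 in $\A_{3\sigma}$, has an analytic expansion in operator norm.

Truncating $f$ causes a negligible error. It remains to insert $R=\nu R'+R''$ into the bounded holomorphic map $\psi$, with $\nu$ as an independent variable, and to use Taylor's formula. This gives (\ref{exp}) and the properties of the $q_n$. The last assertion follows because analytic expansions are stable under products and under composition with bounded holomorphic maps.
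\end{proof}

\section{Justification via a global splitting}\label{Gr}

We now treat all components of $\Lambda$ together, with the same $\sigma$ and $r$. Thus $Z$ is the disjoint union of their index sets, and $A,X,D$ are block diagonal. As in the Grushin problems of \cite{MeSj,Sj}, put
\[
R_-u_-=\sum_{k\in Z}u_-(k)Ue_k,\qquad(R_+u)(k)=(Vu|e_k).
\]
The operators $R_\pm$, $P_\eps R_-$ and $R_+P_\eps$ are uniformly bounded. For small $r$, all these $e_k$ are exponentially concentrated in the region where (E) holds. Hence $R_+R_-\equiv1$. Replacing $R_+$ by $(R_+R_-)^{-1}R_+$ is a negligible change, after which $R_+R_-=1$. We claim that
\begin{equation}\label{int}
(P_\eps R_--R_-A)1_{r/4}\equiv0,\qquad1_{r/4}(R_+P_\eps-AR_+)\equiv0 .
\end{equation}

By (E), it suffices to compare $A_\eps$ near $\Lambda^0$ with the differential operator $A^K=\sum_{L(w)\le K}a_w\widehat w$, whose rows and columns with $|\eta_k|\le r/4$ are those of $A$. The symbol of $A^K$ is obtained by truncating geometrically convergent series. So it differs negligibly from $a_\eps$ in a complex neighborhood of $\Lambda^0$ independent of $r$. It is a polynomial of degree at most $K$ in $\xi$, and is therefore $\OO((C+C|\xi|)^K)$. With this symbol and $\delta_0=\infty$, formula (\ref{con}) gives $A^K$ exactly. The part $|x-y|>\delta_0$ has weighted kernel
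\[
\OO(h^{-2})e^{-|x-y|^2/h}(C+C|x-y|)^{r/4h},
\]
and is negligible if $r$ is small. This proves (\ref{int}).

We next need an estimate away from $\Lambda$. Let $G$ be an analytic solution of $H_pG=q-\aq$ near $\Gamma_0$. As in \cite{Sj,HiSj1}, let $M_\eps$ be an IR-deformation of $T^*M$ of size $\OO(\eps)$, equal to $\exp(i\eps H_G)(T^*M)$ near $\Gamma_0$ and to $T^*M$ outside a compact set. In the real coordinates given by this deformation,
\begin{equation}\label{ave}
p_\eps|_{M_\eps}=p+i\eps\aq+\OO(\eps^2)\quad\text{near }\Gamma_0 .
\end{equation}
Let $T_\eps:L^2(M)\to L^2(M_\eps)$ be the associated FBI transform, including its exponential weight, and put $\|u\|_\eps=\|T_\eps u\|$. We use three standard properties; see \cite{Sj96} and \cite[Appendix]{HiSj1}.
\smallskip

\noindent{\bf(F1)} We have $C^{-1}e^{-C\eps/h}\|u\|\le\|u\|_\eps\le Ce^{C\eps/h}\|u\|$.
\smallskip

\noindent{\bf(F2)} For $y$ in a bounded set of the symbol class $S(1/\mm)$ on $M_\eps$,
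\[
(yT_\eps P_\eps u|T_\eps u)=(yp_\eps T_\eps u|T_\eps u)+\OO(h)\|u\|_\eps^2 .
\]

\noindent{\bf(F3)} If $\|u\|=1$ and $T_0u=\OO(e^{-c/h})$ in a fixed neighborhood of $\Lambda$, then $T_\eps u=\OO(e^{-c'/h})$ in a smaller fixed neighborhood, uniformly for small $\eps$.

\begin{lemma}\label{Apr}
Let $c_1>0$. There are $\delta_1,C>0$ such that the following holds for small $\mu$. If $z\in\Rec_{\delta_1}$, $u\in{\cal D}$ and $\|1_{r/16}R_+u\|\le e^{-c_1/h}\|u\|$, then
\[
\eps\|u\|\le Ce^{C\eps/h}\|(P_\eps-z)u\| .
\]
\end{lemma}

\begin{proof}
Let $\|u\|=1$. The coefficients of $Vu$ with $|\eta_k|\le r/16$ are negligible. On a small invariant neighborhood of the projection of $\Lambda^0$, the remaining $e_k$ are orthogonal and uniformly negligible. So $Vu$ is negligible there. By (E) and (F3), $T_0u$ and $T_\eps u$ are negligible in a fixed neighborhood $\Omega$ of $\Lambda$.

We may take $\mm$ smooth. On $M_\eps$ put
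\[
y=\mm^{-2}\big(\Re(p_\eps-z)-i\eps^{-1}\Im(p_\eps-z)\big),
\]
which is bounded in $S(1/\mm)$. We have $\Re(y(p_\eps-z))\ge0$ everywhere. By (\ref{ave}) and ellipticity, it is at least $\eps/C$ outside $\Omega$, if $\delta_1$ and $\eps$ are small. Thus (F2) gives
\[
\eps\|u\|_\eps^2\le C\|(P_\eps-z)u\|_\eps\|u\|_\eps+Ch\|u\|_\eps^2+\eps\|T_\eps u\|^2_{L^2(\Omega)} .
\]
With (F1), this proves the lemma for $\eps\ge C_1h$, where $C_1$ is large. In particular it settles the case $N=1$.

Let $N\ge2$ and $\eps\le C_1h$. If the lemma fails in this range, there is a sequence with
\[
\mu\to0,\quad\Re z\to0,\quad\Im z/\eps\to F_0,\quad\eps/h\to\tau\in[0,C_1],\quad(P_\eps-z)u=o(\eps).
\]
We may assume that $u$ has a semiclassical measure $\varpi$; see \cite[Chapter 5]{Zw}. By ellipticity it is a probability measure on $\Gamma_0$, and it vanishes on $\Omega$. Write $P_\eps=P_0+i\eps Q$. Ellipticity also gives $Qu=\OO(1)$. We will show that $\varpi$ is carried by $\Lambda$, which is a contradiction.

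Suppose that $\tau>0$. Let $y\in C_0^\infty$ be real, with selfadjoint quantization $y^w$. Passing to the limit in $\eps^{-1}\Im((P_\eps-z)u|y^wu)$ gives
\[
\int\Big(\frac1{2\tau}H_py+(\Re q-F_0)y\Big)d\varpi=0 .
\]
Take $y=(b-F_0)e^{-2\tau\Re G}$ near $\Gamma_0$. The integrand becomes $(b-F_0)^2e^{-2\tau\Re G}$, so $\varpi$ is carried by $\Lambda$.

Suppose that $\tau=0$. Then $(P_0-\Re z)u=o(h)$, so $\varpi$ is flow invariant. Take $y=b-F_0$ near $\Gamma_0$. As $H_py=0$ there, we also have $(P_0-\Re z)y^wu=o(h)$. By (\ref{clu}), one cluster lies within $o(h)$ of $\Re z$, and the others are at distance at least $h/C$. Let $\Pi_0$ be the spectral projection of this cluster and $E$ one of its points. Then $(1-\Pi_0)u\to0$ and $(1-\Pi_0)y^wu\to0$. Since $h^N=o(\eps)$, applying $\Pi_0$ to the equation gives
\[
\frac{E-z}\eps\,\Pi_0u+i\Pi_0Qu\to0 .
\]
In particular $(E-z)/\eps$ is bounded. Pair with $y^wu$ and take imaginary parts to get $\int(\Re q-F_0)y\,d\varpi=0$. By invariance, this says that $\int(b-F_0)^2d\varpi=0$.
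\end{proof}

We can now split off the quasi-eigenvalues. Let $Z'=\{k\in Z:|\eta_k|\le r/8\}$ and
\[
\widetilde R_-=R_-X1_{r/8},\qquad\widetilde R_+=1_{r/8}X^{-1}R_+,\qquad\Pi=\widetilde R_-\widetilde R_+ .
\]
These operators are $\OO(e^{C\mu/h})$. We have $\widetilde R_+\widetilde R_-=1_{r/8}$, so $\Pi$ is a projection. By (\ref{loc}), (\ref{int}) and (\ref{diag}),
\[
P_\eps\widetilde R_-\equiv P_\eps R_-1_{r/6}X1_{r/8}\equiv R_-XDX^{-1}1_{r/6}X1_{r/8}\equiv\widetilde R_-D .
\]
In the same way $\widetilde R_+P_\eps\equiv D\widetilde R_+$. Therefore
\begin{equation}\label{split}
P_\eps\equiv P':=\widetilde R_-D\widetilde R_++(1-\Pi)P_\eps(1-\Pi).
\end{equation}
If $\Pi u=0$, then
\[
1_{r/16}R_+u=1_{r/16}X(1-1_{r/8})X^{-1}R_+u,
\]
and (\ref{loc}) shows that Lemma \ref{Apr} applies to $u$. Since $\eps\ge h^N$, its conclusion also holds with $P'$ in place of $P_\eps$. The operator $P'-z$ commutes with $\Pi$ and has index 0, so it is invertible on $\ker\Pi$. Thus, for $z\in\Rec_{\delta_1}$,
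\begin{equation}\label{res}
\|(P'-z)^{-1}\|\le Ce^{C\mu/h}\Big(\frac1\eps+\max_{k\in Z'}\frac1{|z-z_k|}\Big).
\end{equation}

\begin{theo}\label{Main}
Let $P_\eps$ be as in Section {\rm\ref{In}}. Assume {\rm(\ref{per})}, {\rm(\ref{com})}, {\rm(\ref{geo})}, and also {\rm(\ref{clu})} if $N\ge2$. There exist $\delta,\rho,C>0$ and, for each component $\Lambda_j$ of $\Lambda$, a function $\widehat P_j(\eta,\eps;h)$, holomorphic for $|\eta|<2\rho$, with the following properties for
\[
Ch^N\le\eps\le1/C .
\]
\begin{itemize}
\item[a)] The eigenvalues of $P_\eps$ in $\Rec_\delta$, repeated according to algebraic multiplicity, are exactly those of the numbers
\[
\widehat P_j\big(h(k-\theta^{(j)}),\eps;h\big),\qquad k\in{\bf K}_j,\quad|h(k-\theta^{(j)})|\le\rho,
\]
which lie in $\Rec_\delta$. Here ${\bf K}_j=\Z^2$ for a torus, ${\bf K}_j=\Z\times{\bf N}$ for an orbit, and $\theta^{(j)}$ is defined in Section {\rm\ref{Ge}}. The eigenvalues are simple if $\Lambda$ is connected.
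\item[b)] Each $\widehat P_j$ differs by $\OO(e^{-1/(Ch)})$ from the normal form of Theorem {\rm\ref{Formal}}, and has the uniform expansion {\rm(\ref{exp})} described there.
\item[c)] If $P_\eps$ is classical analytic, then $|q_n|\le C^{n+1}n!$, and summing {\rm(\ref{exp})} over $n\le1/(Ch)$ gives the eigenvalues with an exponentially small error.
\end{itemize}
\end{theo}

\begin{proof}
Let ${\cal U}$ be the union of the open discs of radius $e^{-c_2/h}$ around the $z_k$, $k\in Z'$. Take $c_2>0$ small and then $\mu$ small. By (\ref{split}) and (\ref{res}), $P'+t(P_\eps-P')-z$ is invertible for $0\le t\le1$ and $z\in\Rec_{\delta_1}\setminus{\cal U}$.

There are $\OO(h^{-2})$ discs, so each component of ${\cal U}$ has negligible diameter. A component which meets $\Rec_{\delta_1/2}$ therefore has its closure in $\Rec_{\delta_1}$, and the rank of its Riesz projection does not depend on $t$. So the eigenvalues of $P_\eps$ in these components can be labelled $\widetilde z_k$, one for each $z_k$ in them, with
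\[
|\widetilde z_k-z_k|\le e^{-c_2/2h}.
\]

For each $\Lambda_j$, consider the map $\eta\mapsto(\Re\widehat P,\Im\widehat P/\eps)$ on the real set $|\eta|\le r/8$. It is $\OO(\mu)$-close in $C^1$ to $(f(\ell\cdot\eta),b(\eta))$, which is bi-Lipschitz for small $r$ by (\ref{ind}). Hence distinct $z_k$ belonging to the same $\Lambda_j$ are at least $\eps h/C$ apart, which gives the assertion on simplicity. Also, for small $\rho$ we can choose $\delta<\delta_1/2$ such that, when $\mu$ is small,
\[
z_k\in\Rec_{2\delta}\ \Longrightarrow\ |\eta_k|\le\rho\ \Longrightarrow\ z_k\in\Rec_{\delta_1/2}.
\]
Thus the eigenvalues in $\Rec_\delta$ are exactly the $\widetilde z_k\in\Rec_\delta$ with $|\eta_k|\le\rho$.

It remains to absorb $\widetilde z_k-z_k$. Take $n+1$ consecutive nodes with spacing $h$ in $[-\rho,\rho]$. At a complex point within distance 1 of all of them, the sum of the moduli of the Lagrange polynomials is at most
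\[
\sum_{i=0}^n\frac{h^{-n}}{i!(n-i)!}\le\Big(\frac{2e}{nh}\Big)^n\le\exp\Big(\frac{2\rho}h\log\frac e\rho\Big).
\]
For each $\Lambda_j$, interpolate on the grid of all $\eta_k\in[-\rho,\rho]^2$, with the value $\widetilde z_k-z_k$ if $|\eta_k|\le\rho$ and 0 otherwise. Since $c_2$ does not depend on $\rho$, we may assume that $4\rho\log(e/\rho)<c_2/4$. The interpolating polynomial is then $\OO(e^{-c_2/4h})$ for $|\eta|<r/2$. Adding it to $\widehat P$ defines $\widehat P_j$ and proves a) and b). Part c) follows from Theorem \ref{Formal}.
\end{proof}

\section{Applications and counterexamples}\label{Ap}

\paragraph{The whole band.} Suppose that (\ref{com}) and (\ref{geo}) hold for every $F_0$. (If $\Lambda$ is empty, the theorem says that $\Rec_\delta$ contains no eigenvalue.) By compactness, finitely many rectangles cover the band $|\Im z|\le C\eps$ near 0. Theorem \ref{Main} then gives \emph{every} eigenvalue in a neighborhood of 0 independent of $h$ and $\eps$. An example is
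\[
P_\eps=\sum_{j=1}^2\frac{\omega_j}2\big((hD_{x_j})^2+x_j^2\big)-1+i\eps\big(x_1^2+W(x)\big),
\]
where $\omega_j>0$, $\omega_1/\omega_2$ is rational, and $W$ is real on $\R^2$, and holomorphic and small in a tube. Indeed, $\langle x_1^2\rangle=(x_1^2+\xi_1^2)/2$ has exactly two critical orbits in $\Gamma_0$. Both are non-degenerate extrema, and this persists when $\langle W\rangle$ is added. If $\omega_1\ne\omega_2$, at least one of them is a short orbit.

The theorem also applies, with any $N$, to $-h^2\Delta-1+i\eps W$ on $S^2$, with $W$ real and analytic. It describes the two edges of the band when the averages of $W$ over great circles have non-degenerate extrema. Here $\Lambda$ is disconnected, since each circle has two orientations.

\paragraph{Sharpness.} Let $H$, $J_1$, $J_3$ be the Weyl quantizations of
\[
\tfrac12(x^2+\xi^2),\qquad\tfrac12(x_1x_2+\xi_1\xi_2),\qquad\tfrac14(x_1^2+\xi_1^2-x_2^2-\xi_2^2).
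\]
On the eigenspace $H=h(n+1)$, the operators $J_1/h$ and $J_3/h$ are two of the spin $n/2$ matrices. Hence
\[
P_\eps=H-1+h^NJ_1+i\eps J_3
\]
has the eigenvalues
\[
h(n+1)-1+i\eps hs\sqrt{1-(h^N/\eps)^2},\qquad s=-\tfrac n2,-\tfrac n2+1,\dots,\tfrac n2 .
\]
This operator satisfies all our hypotheses. For $0<|F_0|\le1/2$, the theorem gives at least $h^{-2}/C$ eigenvalues in $\Rec_\delta$, whereas for $\eps\le h^N$ the spectrum is real. So the condition $\eps\ge Ch^N$ is optimal up to the constant. With $N=1$, the same formula shows that the bound $\OO(\eps^{1-j})$ for the coefficient of $h^j$ is attained for all even $j\ge2$.

The assumption (\ref{com}) cannot simply be dropped either. The operator $H-1+i\eps(J_3-iJ_1)$ has the same function $b$, but its spectrum is real for all $\eps$.

\paragraph{Saddle points.} One would like to allow an indefinite non-degenerate Hessian in (\ref{geo}). We do not obtain the eigenvalues at such a level. For small $\eps$ they are described in \cite{HiSj3} through an approximate reduction to one degree of freedom. The next example shows that this reduction cannot in general be made exact, so that no normal form like that of Section \ref{Sp} exists there.

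On $T^*S^1_{t,\tau}\times T^*\R_{y,\zeta}$, near the orbit $\gamma=\{\tau=y=\zeta=0\}$, let
\[
p_\eps=\tau+i\eps\Big(y\zeta+\frac{y^3}{1-y}\cos t\Big),\qquad\text{so that }\aq=y\zeta .
\]

\begin{prop}
Let $\eps=1/n$, where $n\ge3$ is an integer. No holomorphic canonical transformation defined near $\gamma$ and preserving $\gamma$ makes $p_\eps$ independent of $t$.
\end{prop}

\begin{proof}
Along the flow we have $\dot t=1$, $y=y_0e^{it/n}$ and
\[
\frac d{dt}\big(e^{it/n}\zeta\big)=-\frac in\sum_{j\ge3}jy_0^{j-1}e^{ijt/n}\cos t .
\]
Integrate over $[0,2\pi n]$. Only $j=n$ contributes, so the $n$th iterate of the return map in $p_\eps^{-1}(0)$ is
\[
(y,\zeta)\mapsto(y,\zeta-i\pi ny^{n-1}).
\]
An invariant holomorphic germ $F$ therefore satisfies
\[
\int_0^1\partial_\zeta F(y,\zeta-is\pi ny^{n-1})\,ds=0 .
\]
Since $n-1\ge2$, the germ $\partial_\zeta F$ can have no non-zero homogeneous term of lowest degree. So $F$ depends only on $y$.

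Suppose that $p_\eps$ is independent of $t$ in new canonical coordinates. The energy surface is then $\tau=F(y,\zeta)$ with $dF(0)=0$, and the return map is the flow of $H_F$ at time $\pm2\pi$. Its multipliers are $e^{\pm2\pi i/n}\ne1$, so $F''(0)$ is non-degenerate. Thus the return map has an invariant germ with a non-degenerate critical point, which we have just excluded.
\end{proof}

\end{document}
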